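\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{crl}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{rque}[lem]{Remark}
\newtheorem{exe}[lem]{Example}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\G{\mathbb{G}}
\newcommand\HH{\mathbb{H}}
\newcommand\F{\mathbb{F}}
\newcommand\FF{\mathscr{F}}
\newcommand\Pol{\mathrm{Pol}}
\newcommand\id{\mathrm{id}}
\newcommand\free{\mathop{\text{\LARGE$\ast$}}}

\title[Von Neumann algebras of free wreath products]{The von Neumann algebras of free wreath product quantum groups and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a non-trivial compact quantum group and let $\HH$ be a quantum permutation group of degree at least $3$. We show that $L^\infty(\G\wr_*\HH)$ is a finite direct sum of explicit free products without amalgamation. It follows that the von Neumann algebra of $\widehat\Gamma\wr_*S_N^+$ is the same for all non-trivial amenable groups $\Gamma$. In particular, that of the quantum reflection group $H_N^{s+}$ does not depend on $s\ge2$. We characterize, in terms of $\G$ and $\HH$ separately, the free wreath products which give the free group factor. They include $H_3^{s+}$, $H_4^{s+}$ and the infinitely iterated free wreath products of $S_3$ and of $S_4^+$. In the opposite direction, if $\Gamma$ is an icc group with property (T), the factor remembers both $N$ and $L(\Gamma)$.
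\end{abstract}

\maketitle

\section*{Introduction}
The free quantum groups of Wang have been compared with free groups ever since Banica proved that $L^\infty(U_2^+)\simeq L(\F_2)$ \cite{Ban97}. Many properties of free group factors were later established for their von Neumann algebras, but there are few cases in which one can decide whether two of these algebras are isomorphic.

The free wreath products $\G\wr_*\HH$ of Bichon \cite{Bic04,BB07} form a large family in which to ask this question. Here $\G$ is a compact quantum group and $\HH$ is a quantum subgroup of the quantum permutation group $S_N^+$ \cite{Wan98}. The family contains the quantum reflection groups $H_N^{s+}=\widehat{\Z_s}\wr_*S_N^+$ \cite{BV09}. Lemeux \cite{Lem14} computed the fusion rules of $H_N^+(\Gamma)=\widehat\Gamma\wr_*S_N^+$ for every discrete group $\Gamma$. He deduced that $L^\infty(H_N^+(\Gamma))$ is a full $II_1$-factor when $N\ge8$, and asked what else can be said about these algebras. His results were extended by Lemeux and Tarrago \cite{LT16} and by Wahl \cite{Wah15}. Fima and Troupel \cite{FT24,FT25} then described the operator algebras of free wreath products by means of graphs of algebras. In \cite{FT24} they obtained results on factoriality, fullness, primeness and Cartan subalgebras, and showed that the reduced $C^*$-algebras of the quantum reflection groups are pairwise non-isomorphic.

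In this article we study the isomorphism problem for the von Neumann algebras. To every $\HH\subset S_N^+$ we attach an integer $k\ge1$ and central projections $z_1,\dots,z_k\in L^\infty(\HH)$, see Lemma \ref{components}. For $\HH=S_N^+$ with $N\ge3$ we have $k=1$.

\begin{main}
Let $\G$ be a non-trivial second countable compact quantum group and let $\HH\subset S_N^+$ with $N\ge3$. Then $z_1,\dots,z_k$ are the minimal central projections of $L^\infty(\G\wr_*\HH)$, and
$$z_cL^\infty(\G\wr_*\HH)\ \simeq\ z_cL^\infty(\HH)\ *\ \free_{O}M_{|O|/k}\big(L^\infty(\G)\big)^{*|O|^2/k}\ *\ L(\F_\infty),$$
where $O$ runs over the orbits of $\HH$. The isomorphism preserves the states and is the identity on $z_cL^\infty(\HH)$.
\end{main}

We do not assume that $\G$ is of Kac type or that the representation theory of $\HH$ is known. The theorem has the following consequences.
\begin{enumerate}
\item[$\bullet$] For $N\ge3$ and every non-trivial countable amenable group $\Gamma$,
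$$L^\infty(H_N^+(\Gamma))\simeq L^\infty(S_N^+)*L(\F_\infty).$$
Thus the factors $L^\infty(H_N^{s+})$, $2\le s\le\infty$, are all isomorphic, unlike the reduced $C^*$-algebras (Corollary \ref{reflection}).
\item[$\bullet$] The algebra $L^\infty(\G\wr_*\HH)$ is a direct sum of copies of $L(\F_2)$ exactly when $\G$ is of Kac type and both $L^\infty(\G)$ and $L^\infty(\HH)$ are freely absorbed by $L(\F_\infty)$ (Theorem \ref{fgf}). This applies to all coamenable $\G$ and $\HH$ of Kac type, and it can be iterated. With $\G=SU_q(2)$ one obtains free Araki--Woods factors instead (Proposition \ref{araki}).
\item[$\bullet$] For icc groups with property (T), the pair $(N,L(\Gamma))$ is a complete invariant of $L^\infty(H_N^+(\Gamma))$ (Theorem \ref{rigid}).
\end{enumerate}

The proof has two parts. We first show that $L^\infty(\G\wr_*\HH)$ is obtained from $L^\infty(\HH)$ by placing a free copy of $L^\infty(\G)$ under each entry of the magic unitary. This is a reformulation of the point of view of Fima and Troupel, and we prove it directly. We then show that the resulting algebra absorbs $L(\F_\infty)$ relatively to $L^\infty(\HH)$, which allows us to remove all the amalgamations. This second part relies on the recent isomorphism of the free group factors \cite{OAI26}, in the relative form found by Shlyakhtenko \cite{Shl26} and by Grabowski and Wirth \cite{GW26}.

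We do not solve the isomorphism problem completely. The following questions remain open.
\begin{enumerate}
\item[$\bullet$] Is $L^\infty(H_N^{s+})$ a free group factor when $N\ge5$? Our results reduce this to a question on $L^\infty(S_N^+)$ alone (Proposition \ref{remaining}), which we are not able to answer.
\item[$\bullet$] If not, does this factor depend on $N\ge5$?
\end{enumerate}

The first section contains the material we need on quantum groups and on free products. The Main Theorem is proved in the second section, and the third one is devoted to its applications.

\section{Preliminaries}
Every von Neumann algebra $M$ below has separable predual and comes with a faithful normal state, usually denoted by $\varphi$. Its centralizer is $M^\varphi$. Corners carry the normalized state, and $M_n(M)$ carries $\mathrm{tr}\otimes\varphi$. The symbol $\simeq$ denotes a state-preserving isomorphism. An isomorphism \emph{over} a common subalgebra is one which fixes it pointwise. Discrete groups are countable and compact quantum groups are second countable.

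\subsection{Compact quantum groups}
We refer to \cite{Wor98,Tim08}. For a compact quantum group $\G$ we denote by $\Pol(\G)$ its Hopf $*$-algebra, by $\kappa$ the antipode and by $h$ the Haar state. The kernel of $h$ in $\Pol(\G)$ is spanned by the coefficients of the non-trivial irreducible corepresentations, so that $\Delta(\ker h)\subset\ker h\otimes\ker h$. For $a,b\in\Pol(\G)$ we have the strong invariance relation
\begin{equation}\label{strong}
(\id\otimes h)\big((1\otimes a)\Delta(b)\big)=\kappa\Big((\id\otimes h)\big(\Delta(a)(1\otimes b)\big)\Big).
\end{equation}
In a suitable orthonormal basis, the modular group of $h$ acts on an irreducible unitary corepresentation $u$ by $\sigma_t(u_{ij})=(q_iq_j)^{\mathrm{i}t}u_{ij}$, with $q_i>0$. Passing to the conjugate corepresentation replaces each $q_i$ by $q_i^{-1}$.

\begin{lem}\label{unitary}
If $\G$ is non-trivial, then $L^\infty(\G)^h$ contains a unitary $w$ with $h(w)=0$.
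\end{lem}
\begin{proof}
Put $C=L^\infty(\G)^h$. We first show that $C$ has no minimal projection of trace greater than $1/2$. Suppose that $p$ is one. It cannot be equivalent in $C$ to a projection orthogonal to it, so it is central in $C$.

Let $x\in L^\infty(\G)$ satisfy $\sigma_t(x)=\lambda^{\mathrm{i}t}x$ with $\lambda\ge1$. We claim that $xp\in\C p$. We may assume $xp\ne0$. Since $px^*xp\in pCp=\C p$, the element $xp$ is a multiple of a partial isometry $r$ with $r^*r=p$. The projection $rr^*$ lies in $C$, and it is minimal there because $r^*Cr\subset pCp$. The KMS condition gives $h(rr^*)=\lambda h(p)>1/2$. Hence $rr^*$ is not orthogonal to the central projection $p$, and so $rr^*=p$. Thus $\lambda=1$ and $r\in pCp$, which proves the claim.

Let $u$ be a non-trivial irreducible unitary corepresentation. Replacing it by its conjugate if necessary, we have $(\min_iq_i)(\max_iq_i)\ge1$. Choose $j$ such that $q_j$ is maximal. By the claim, $u_{ij}p=c_ip$ for all $i$, and $\sum_i|c_i|^2=1$ by unitarity. The contraction $y=\sum_i\overline{c_i}u_{ij}$ satisfies $yp=p$ and $h(y)=0$. Therefore
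$$h(p)=\big|h\big((1-p)y(1-p)\big)\big|\le1-h(p),$$
a contradiction.

Consequently, the atoms of a maximal abelian subalgebra of $C$ have trace at most $1/2$. This subalgebra thus contains three projections $e_1,e_2,e_3$, possibly zero, with sum $1$ and traces at most $1/2$. These traces are the sides of a possibly flat triangle, so there are complex numbers $\zeta_i$ of modulus one with $\sum_i\zeta_ih(e_i)=0$. We take $w=\sum_i\zeta_ie_i$.
\end{proof}

\subsection{Quantum permutation groups and free wreath products}
A quantum permutation group $\HH\subset S_N^+$ is a compact matrix quantum group whose fundamental corepresentation $v=(v_{ij})$ is a magic unitary of size $N$. It is of Kac type and $\kappa(v_{ij})=v_{ji}$. The relation $v_{ij}\ne0$ is an equivalence relation on $\{1,\dots,N\}$, whose classes are the \emph{orbits} of $\HH$. If $i,j$ belong to the orbit $O$, then $h(v_{ij})=1/|O|$, see \cite{Bic08,LMR20}.

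\begin{nota}
Let $X=\{(i,j):v_{ij}\ne0\}$. We join $x,y\in X$ by an edge when $v_xv_y\ne0$. We denote by $k=k(\HH)$ the number of connected components of this graph. For a component $c$ we put $z_c=\bigvee_{x\in c}v_x$.
\end{nota}

\begin{lem}\label{components}
The $z_c$ are central projections of $\Pol(\HH)$ with sum $1$, and $h(z_c)=1/k$. If $i$ belongs to the orbit $O$, each component contains exactly $|O|/k$ pairs of the form $(i,j)$.
\end{lem}
\begin{proof}
Each $v_x$ is either dominated by $z_c$ or orthogonal to it, according to whether $x\in c$ or not. Hence $z_c$ is central, and for every $i$,
\begin{equation}\label{rowsum}
z_c=\sum_{j:(i,j)\in c}v_{ij}.
\end{equation}
The same holds along the columns.

Let $Z$ be the span of the $z_c$, and let $R_i$ and $C_j$ be the spans of the $i$-th row and of the $j$-th column of $v$. If $f\in\bigcap_iR_i$, there are scalars $f(x)$ with $fv_x=v_xf=f(x)v_x$. Computing $v_xfv_y$ in two ways shows that $f(x)$ only depends on the component of $x$. Thus $Z=\bigcap_iR_i$, and similarly $Z=\bigcap_jC_j$.

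We have $\Delta(R_i)\subset R_i\otimes\Pol(\HH)$, $\Delta(C_j)\subset\Pol(\HH)\otimes C_j$ and $\kappa(R_i)=C_i$. Hence $Z$ is a commutative Hopf $*$-subalgebra of dimension $k$, that is, the algebra of functions on a group of order $k$. This gives $h(z_c)=1/k$, and the last assertion follows from \eqref{rowsum}.
\end{proof}

\begin{exe}\label{connected}
For $\HH=S_N^+$, evaluation at a permutation shows that $v_{ij}v_{i'j'}\ne0$ whenever $i\ne i'$ and $j\ne j'$. Hence $k=1$ if $N\ge3$. We also have $k=1$ whenever $L^\infty(\HH)$ is a factor.
\end{exe}

\begin{defi}[\cite{Bic04,BB07}]
The $*$-algebra $\Pol(\G\wr_*\HH)$ is the quotient of $\Pol(\G)^{*N}*\Pol(\HH)$ by the relations $\nu_i(a)v_{ij}=v_{ij}\nu_i(a)$, where $\nu_i$ is the $i$-th inclusion of $\Pol(\G)$. Put $a_{ij}=\nu_i(a)v_{ij}$. The coproduct extends that of $\HH$ and, in Sweedler's notation, satisfies
$$\Delta(a_{ij})=\sum_{l=1}^N(a_{(1)})_{il}\otimes(a_{(2)})_{lj}.$$
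\end{defi}

\subsection{Free products}
We write $\FF=L(\F_\infty)$. Amalgamated free products are taken with respect to state-preserving conditional expectations. We will use the following facts.
\begin{enumerate}
\item[(F1)] All the finite amplifications of $\FF$ are isomorphic to $\FF$ \cite{Rad92}, and $\FF\simeq L(\F_2)$ \cite{OAI26}.
\item[(F2)] If $B$ is injective and tracial, then $B*\FF\simeq\FF$. If $\C^m$ has uniform weights and $\C^2$ has weights $\alpha,1-\alpha$, with $m\ge3$ and $1/m\le\alpha\le1/2$, then $\C^m*\C^2$ is a $II_1$-factor \cite{Dyk93}.
\item[(F3)] For every $B$ we have $\FF'\cap(B*\FF)=\C$, see \cite[Section 3]{Ued11}. In particular $B*\FF$ and its centralizer are factors.
\item[(F4)] If $D\subset P\subset P'$ and $D\subset B$, then $P'*_DB=P'*_P(P*_DB)$. In particular $(R*D)*_DB=R*B$ for every $R$. This is the usual transitivity of freeness with amalgamation.
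\end{enumerate}

The next result is a relative version of the theorem of \cite{OAI26}, going back to \cite{Shl26}. In this form, it is \cite[Theorem 1.2]{GW26} applied to $\F_2$ and to its subgroups $\langle a\rangle$ and $\langle b\rangle$.

\begin{thm}\label{relative}
Let $a,b$ be the canonical generators of $L(\F_2)$. There are a trace-preserving isomorphism $\Phi:L(\F_2)\to L(\F_2)*\FF$ and a unitary $w\in L(\F_2)*\FF$ such that $\Phi(a)=a$ and $\Phi(b)=wbw^*$.
\end{thm}

\section{Free product decomposition of $L^\infty(\G\wr_*\HH)$}

\subsection{Attaching an algebra under a projection}
The following construction is, for $II_1$-factors, the free scaled product of Dykema and R\u adulescu \cite{DR03}. We need it for arbitrary algebras and states, so we prove the properties that we use.

\begin{defi}
Let $p\in P^\varphi$ be a non-zero projection and put $D=\C p+\C(1-p)$. For a von Neumann algebra $A$ with a state, we set
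$$P[p,A]=P*_D\big(A\oplus\C(1-p)\big),$$
where the unit of $A$ is identified with $p$. For a finite family $(p_x,A_x)_x$, we denote by $P[(p_x,A_x)_x]$ the free product of the $P[p_x,A_x]$ with amalgamation over $P$.

A \emph{reduced word} is a product $b_0a_1b_1\cdots a_nb_n$ with $n\ge1$, where $b_t\in P$, each $a_t$ is a centered element of some $A_{x_t}$, and $\varphi(p_{x_t}b_t)=0$ whenever $0<t<n$ and $x_t=x_{t+1}$.
\end{defi}

By (F4), if $P\subset P'$ with expectation, then
\begin{equation}\label{base}
P'[p,A]=P'*_PP[p,A].
\end{equation}
Hence the algebras $A_x$ can be attached one at a time and in any order, and $P[p,A]*B=(P*B)[p,A]$ for every $B$.

\begin{lem}\label{attach}
The construction has the following properties.
\begin{enumerate}
\item The state of $P[(p_x,A_x)_x]$ vanishes on reduced words. This characterizes it among the algebras generated by $P$ and by copies of the $A_x$ with units $p_x$.
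\item We have $p\,P[p,A]\,p=pPp*A$. Every isomorphism $pPp*A\simeq pPp*B$ over $pPp$ extends to an isomorphism $P[p,A]\simeq P[p,B]$ over $P$. Moreover $P[p,A][p,B]=P[p,A*B]$.
\item If $p$ and $q$ are equivalent in $P^\varphi$, then $P[p,A]\simeq P[q,A]$ over $P$.
\item We have $M_n(Q)[e_{11},A]=M_n(Q*A)$ for all $Q$.
\item If $p$ is a minimal projection of a unital copy of $M_n(\C)$ in $P^\varphi$, then $P[p,\FF]\simeq P*\FF$ over $P$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose first that there is one projection $p$. In a reduced word we may replace each inner letter $b_t$ by $pb_tp$. Then the $a_t$ and the inner letters lie in the kernel of $E_D$, so the state vanishes on the word. As $b_0$ is arbitrary, so does $E_P$. In general, group the consecutive letters with the same label. This writes a reduced word as an alternating product of elements of the $P[p_x,A_x]$ killed by $E_P$, and freeness over $P$ applies.

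For the characterization, center the letters of an arbitrary word and argue by induction on its length. This shows that $P$ and the reduced words span the $*$-algebra generated by $P$ and the $A_x$. All the joint moments are therefore determined.

(2) By (1), the algebras $pPp$ and $A$ are free in the corner. Let $C=pPp*A$. The space $P+\operatorname{span}PCP$ is a dense $*$-subalgebra, because
$$(b_1cb_2)(b_3c'b_4)=b_1\big(c\,(pb_2b_3p)\,c'\big)b_4.$$
Compressing it by $p$ shows that $C$ is the whole corner. Furthermore $\varphi(b_1cb_2)=\varphi(b_1E_{pPp}(c)b_2)$. These two formulas show that the joint moments of $P$ and $C$ only depend on $P$ and on the inclusion $pPp\subset C$. This proves the second assertion. It also proves the third one, since both corners are $pPp*A*B$.

(3) If $r\in P^\varphi$ satisfies $r^*r=p$ and $rr^*=q$, then $P$ and $rAr^*$ generate $P[p,A]$ and satisfy the characterization of $P[q,A]$.

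(4) The subalgebras $M_n(Q)$ and $e_{11}\otimes A$ of $M_n(Q*A)$ generate it and satisfy the characterization.

(5) By (F1) and (F2), the corner $e_{11}(M_n(\C)*\FF)e_{11}$ is isomorphic to $\FF$. Hence $M_n(\C)*\FF\simeq M_n(\FF)=M_n(\C)[e_{11},\FF]$ over $M_n(\C)$. We conclude by \eqref{base} and (F4).
\end{proof}

After a free product with $\FF$, the position of the projections no longer matters.

\begin{lem}\label{straighten}
Assume that $P$ is tracial and that $\varphi(p_x)=1/m_x$ for some integers $m_x$. Then
$$P[(p_x,A_x)_x]*\FF\ \simeq\ P*\free_xM_{m_x}(A_x)*\FF\qquad\text{over }P.$$
\end{lem}
\begin{proof}
By (F2) we have $\FF\simeq\FF*\free_xM_{m_x}(\C)$. Thus the left hand side is isomorphic over $P$ to $P'[(p_x,A_x)_x]$, where $P'=P*\FF*\free_xM_{m_x}(\C)$. This is a $II_1$-factor by (F3), so $p_x$ is equivalent in $P'$ to the matrix unit $e_{11}$ of the $x$-th matrix algebra. By Lemma \ref{attach}(3) we may attach $A_x$ under this matrix unit instead. The result follows from \eqref{base} and Lemma \ref{attach}(4).
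\end{proof}

\subsection{The Haar state}
The following proposition should be compared with the descriptions by graphs of algebras in \cite{FT24,FT25}.

\begin{prp}\label{haar}
For every $\G$ and every $\HH\subset S_N^+$,
$$L^\infty(\G\wr_*\HH)=L^\infty(\HH)\big[(v_x,A_x)_{x\in X}\big],$$
where $A_x$ is a copy of $L^\infty(\G)$, generated by the elements $a_x$, $a\in\Pol(\G)$.
\end{prp}
\begin{proof}
Let $M$ be the right hand side. For $a\in\Pol(\G)$, send $\nu_i(a)$ to the sum over $j$ of the copies of $a$ in the $A_{ij}$. This respects the relations, and defines a $*$-homomorphism $\pi:\Pol(\G\wr_*\HH)\to M$ with weakly dense range. Since $\varphi$ is faithful, it is enough to show that $\omega=\varphi\circ\pi$ is the Haar state, that is, $(\id\otimes\omega)\Delta=\omega(\cdot)1$.

This identity holds on $\Pol(\HH)$. Let $\mathscr R\subset\Pol(\G\wr_*\HH)$ be the span of the reduced words with letters in $\Pol(\G)$ and $\Pol(\HH)$. As in Lemma \ref{attach}(1), we have $\Pol(\G\wr_*\HH)=\Pol(\HH)+\mathscr R$ and $\omega(\mathscr R)=0$. So it suffices to prove that
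$$\Delta(\mathscr R)\subset\Pol(\G\wr_*\HH)\otimes\mathscr R.$$

Let $y=b_0a^1_{i_1j_1}b_1\cdots a^n_{i_nj_n}b_n$ be reduced. Then $\Delta(y)$ is a sum of terms
\begin{equation}\label{term}
\Delta(b_0)\big(f^1_{i_1l_1}\otimes g^1_{l_1j_1}\big)\,c_1\,\big(f^2_{i_2l_2}\otimes g^2_{l_2j_2}\big)\cdots c_{n-1}\,\big(f^n_{i_nl_n}\otimes g^n_{l_nj_n}\big)\Delta(b_n),
\end{equation}
where $f^t,g^t\in\Pol(\G)$ are centered and
$$c_t=(v_{i_tl_t}\otimes1)\,\Delta(b_t)\,(v_{i_{t+1}l_{t+1}}\otimes1).$$
Suppose that $(l_t,j_t)=(l_{t+1},j_{t+1})=(l,j)$. By \eqref{strong},
$$(\id\otimes h)\big((1\otimes v_{lj})\Delta(b_t)\big)=\sum_mh(v_{mj}b_t)\,v_{ml}.$$
The entries of a column of $v$ are pairwise orthogonal, hence
$$(\id\otimes h)\big((1\otimes v_{lj})c_t\big)=\delta_{i_t,i_{t+1}}\,h(v_{i_tj}b_t)\,v_{i_tl}.$$
This is zero: if $i_t=i_{t+1}$, the two consecutive labels in $y$ coincide, and $y$ is reduced. So $c_t$ is a sum of elementary tensors whose second legs $b$ satisfy $h(v_{lj}b)=0$. Expanding all the $c_t$ and the two outer factors, we write \eqref{term} as a sum of elementary tensors whose second legs are reduced words.
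\end{proof}

\subsection{Absorption of $L(\F_\infty)$}
We need a consequence of Theorem \ref{relative} in which one of the two algebras may be as small as $\C^2$, and the other one is kept fixed. Step 1 below is the argument of \cite[Section 2]{GW26}, with states in place of traces.

\begin{prp}\label{absorb}
If $Q^\varphi$ is diffuse and $A^\varphi\ne\C$, then $Q*A\simeq Q*A*\FF$ over $Q$.
\end{prp}
\begin{proof}
\underline{Step 1:} Assume that there are Haar unitaries $a\in Q^\varphi$ and $b\in A^\varphi$. Inside $Q*A*\FF$ consider
$$L=W^*(a)*W^*(b)*\FF,\qquad K=W^*(a)*A*\FF=L*_{W^*(b)}A.$$
The algebra $L$ lies in the centralizer. By Theorem \ref{relative} there is a unitary $w\in L$ such that $L=W^*(a)*wW^*(b)w^*$, or equivalently $L=w^*W^*(a)w*W^*(b)$. By (F4) we get $K=w^*W^*(a)w*A$, and hence $K=W^*(a)*wAw^*$. Using (F4) again,
$$Q*A*\FF=Q*_{W^*(a)}K=Q*wAw^*.$$
This proves the result in this case.

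\underline{Step 2:} In general, choose a projection $e\in A^\varphi$ with $0<\varphi(e)\le1/2$, an integer $m\ge\max(3,1/\varphi(e))$, and a unital copy $D\subset Q^\varphi$ of $\C^m$ with uniform weights. By (F2), the centralizer of $B=D*A$ contains the $II_1$-factor $D*W^*(1,e)$. Choose in this factor a copy of $M_m(\C)$ with diagonal $D$. Then $B=M_m(B_1)$, where the centralizer of $B_1=e_{11}Be_{11}$ contains a Haar unitary.

Similarly $Q*_DM_m(\C)=M_m(Q_1)$. The centralizer of $Q_1$ contains the diffuse algebra $e_{11}Q^\varphi e_{11}$, hence a Haar unitary. By (F4),
$$Q*A=Q*_DB=M_m(Q_1)*_{M_m(\C)}M_m(B_1)=M_m(Q_1*B_1).$$
By Step 1, this is isomorphic to $M_m(Q_1*B_1*\FF)$ over $M_m(Q_1)$, which contains $Q$. By Lemma \ref{attach}(4) and (5),
$$M_m(Q_1*B_1*\FF)=(Q*A)[e_{11},\FF]\simeq Q*A*\FF$$
over $Q*A$.
\end{proof}

\subsection{Proof of the Main Theorem}
Put $P=L^\infty(\HH)$, $A=L^\infty(\G)$ and $M=L^\infty(\G\wr_*\HH)$. By Proposition \ref{haar} we have $M=P[(v_x,A_x)_{x\in X}]$. For $x\in X$, let $M_x$ be the subalgebra generated by $P$ and the $A_y$ with $y\ne x$, so that $M=M_x[v_x,A_x]$.

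\underline{Step 1:} \emph{The centralizer of $M_x$ is diffuse.} Since $N\ge3$, there are two distinct rows $i,i'$ which do not contain $x$. Let $w\in A^h$ be given by Lemma \ref{unitary}. The unitaries
$$w_i=\sum_jw_{ij},\qquad w_{i'}=\sum_jw_{i'j}$$
belong to $M_x^\varphi$. For $n\ge1$, the element $(w_iw_{i'})^n$ is a sum of products of centered letters in which consecutive labels are distinct. These are reduced words, so $w_iw_{i'}$ is a Haar unitary. The assertion follows.

\underline{Step 2:} \emph{The corners.} Put $Q=v_xM_xv_x$. Its centralizer is diffuse by Step 1, and $A^h\ne\C$ by Lemma \ref{unitary}. Lemma \ref{attach}(2) and Proposition \ref{absorb} give
\begin{equation}\label{corner}
v_xMv_x=Q*A_x\simeq Q*A_x*\FF\qquad\text{over }Q.
\end{equation}
By (F3), the algebra $v_xM^\varphi v_x$ is a factor.

\underline{Step 3:} \emph{The center.} Fix a component $c$ and put $z=z_c$. This projection is central in $P$, and it acts on each $A_y$ either as $0$ or as $1$. Hence it is central in $M$, and Lemma \ref{attach}(1) gives
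\begin{equation}\label{summand}
zM=(zP)[(v_x,A_x)_{x\in c}].
\end{equation}
Let $e$ be a central projection of $zM^\varphi$. By Step 2 we have $ev_x\in\{0,v_x\}$ for every $x\in c$. If $v_xv_y\ne0$, the same alternative holds for $x$ and for $y$. As $c$ is connected, $e=0$ or $e=z$. Thus $zM^\varphi$ is a factor, which is of type $II_1$ by Step 1. The center of $zM$ is contained in the center of $zM^\varphi$, so $zM$ is a factor as well.

\underline{Step 4:} \emph{Absorption.} Fix $x\in c$. By \eqref{corner} and Lemma \ref{attach}(2),
$$zM=(zM_x)[v_x,A_x]\simeq(zM_x)[v_x,A_x*\FF]=(zM)[v_x,\FF]$$
over $zM_x$. Let $O$ be the orbit containing the two coordinates of $x$. By Lemma \ref{components}, the projection $v_x$ has normalized trace $1/m_x$ in the $II_1$-factor $zM^\varphi$, where $m_x=|O|/k$ is an integer. Lemma \ref{attach}(5) therefore applies, and we obtain
$$zM\simeq zM*\FF\qquad\text{over }zP.$$

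\underline{Step 5:} \emph{Conclusion.} By \eqref{summand} and Lemma \ref{straighten},
$$zM*\FF\simeq zP*\free_{x\in c}M_{m_x}(A)*\FF\qquad\text{over }zP.$$
By Lemma \ref{components}, an orbit $O$ contributes $|O|^2/k$ elements to $c$. Together with Step 4, this proves the theorem. \qed

\begin{rque}
The assumption $N\ge3$ cannot be removed, since $L^\infty(\widehat{\Z_2}\wr_*S_2)=L(\Z_2*\Z_2)\otimes\C^2$ is injective. For $N\ge3$, the general theorems on free products apply to each summand. For instance, it is full \cite{Ued11} and has no Cartan subalgebra \cite{BHR14}.
\end{rque}

\section{Applications to the isomorphism problem}
In this section $\G$ is non-trivial, $N\ge3$ and $\HH\subset S_N^+$.

\subsection{Free group factors}

\begin{defi}
A tracial von Neumann algebra $B$ is \emph{stably free} if $B*\FF\simeq\FF$.
\end{defi}

Injective tracial algebras are stably free by (F2). So is $L(\Gamma)$ for every non-abelian limit group $\Gamma$, since $L(\Gamma)\simeq\FF$ by \cite[Theorem 1.1]{GW26}.

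\begin{lem}\label{stably}
Let $B$ and $C$ be tracial.
\begin{enumerate}
\item $B*C$ is stably free if and only if $B$ and $C$ are.
\item $M_n(B)$ is stably free if and only if $B$ is.
\item If $B=B_1\oplus\dots\oplus B_k$ with equal weights, then $B$ is stably free if and only if all the $B_c$ are.
\end{enumerate}
\end{lem}
\begin{proof}
(1) One implication is clear. The other is Eilenberg's swindle: if $B*C*\FF\simeq\FF$, then $\FF\simeq\FF^{*\infty}\simeq(B*C*\FF)^{*\infty}$, and the last algebra absorbs both $B$ and $C$.

(2) Lemma \ref{attach}(4) and (5) give $M_n(B)*\FF\simeq M_n(B*\FF)$. We conclude by (F1).

(3) Let $z_c$ be the unit of $B_c$. By Lemma \ref{attach}(1) we have $B=\C^k[(z_c,B_c)_c]$. Hence $B*\FF\simeq\free_cM_k(B_c)*\FF$ by Lemma \ref{straighten} and (F2). We conclude by (1) and (2).
\end{proof}

\begin{thm}\label{fgf}
The following are equivalent.
\begin{enumerate}
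\item As a von Neumann algebra, $L^\infty(\G\wr_*\HH)$ is a direct sum of copies of $L(\F_2)$.
\item $\G$ is of Kac type, and $L^\infty(\G)$ and $L^\infty(\HH)$ are stably free.
\end{enumerate}
The number of copies is then $k(\HH)$. These conditions hold whenever $\G$ and $\HH$ are coamenable and $\G$ is of Kac type.
\end{thm}
\begin{proof}
Assume (2). By Lemmas \ref{components} and \ref{stably}, all the terms in the decomposition of the Main Theorem are stably free. Each summand is thus isomorphic to $\FF\simeq L(\F_2)$.

Assume (1). On each summand, the density of the state with respect to the trace is affiliated with the center of the centralizer. This center is trivial by (F3). So the Haar state is a trace, and $\G$ is of Kac type. The Main Theorem and Lemma \ref{stably} then show that $L^\infty(\G)$ and all the $z_cL^\infty(\HH)$ are stably free, and hence so is $L^\infty(\HH)$.

Finally, the von Neumann algebra of a coamenable compact quantum group is injective.
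\end{proof}

\begin{crl}\label{reflection}
Let $\Gamma$ be a non-trivial amenable group or a non-abelian limit group. Then
$$L^\infty(H_N^+(\Gamma))\simeq L^\infty(S_N^+)*L(\F_\infty)\qquad\text{over }L^\infty(S_N^+).$$
In particular $L^\infty(H_N^{s+})\simeq L^\infty(H_N^{t+})$ for all $2\le s,t\le\infty$. For $N=3$ and $N=4$, all these factors are isomorphic to $L(\F_2)$.
\end{crl}
\begin{proof}
By Example \ref{connected} and the Main Theorem, for every non-trivial group $\Gamma$ we have
\begin{equation}\label{groups}
L^\infty(H_N^+(\Gamma))\simeq L^\infty(S_N^+)*M_N(L(\Gamma))^{*N^2}*\FF
\end{equation}
over $L^\infty(S_N^+)$. Under our assumption, Lemma \ref{stably} shows that $\FF$ absorbs the middle term. For the last assertion, $S_3^+=S_3$ is finite and $S_4^+$ is coamenable \cite{Ban99}.
\end{proof}

Since our isomorphisms fix $L^\infty(\HH)$, they can be iterated indefinitely. Put $\HH_1=S_N^+$ and $\HH_{n+1}=S_N^+\wr_*\HH_n$. If $u$ is the magic unitary of $S_N^+$, the elements $(u_{ab})_{ij}$ form a magic unitary with non-zero entries, so $\HH_{n+1}$ is a transitive quantum permutation group of degree $N^{n+1}$. Let $\HH_\infty$ be the compact quantum group defined by $\Pol(\HH_\infty)=\bigcup_n\Pol(\HH_n)$. It is the free analogue of the automorphism group of the infinite rooted $N$-ary tree.

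\begin{crl}
For $2\le n\le\infty$ we have
$$L^\infty(\HH_n)\simeq\free_{0\le r<n}M_{N^r}\big(L^\infty(S_N^+)\big)^{*N^{2r}}*L(\F_\infty).$$
For $N=3$ and $N=4$, this factor is $L(\F_2)$.
\end{crl}
\begin{proof}
We have $k(\HH_1)=1$. If $k(\HH_n)=1$, the Main Theorem gives
$$L^\infty(\HH_{n+1})\simeq L^\infty(\HH_n)*M_{N^n}\big(L^\infty(S_N^+)\big)^{*N^{2n}}*\FF$$
over $L^\infty(\HH_n)$. This is a factor, so $k(\HH_{n+1})=1$. The formula follows by induction for finite $n$. The isomorphisms obtained in this way extend one another, which gives the case $n=\infty$. The last assertion follows from Lemma \ref{stably}.
\end{proof}

The next proposition describes what remains to be decided when $N\ge5$.

\begin{prp}\label{remaining}
Put $P=L^\infty(S_N^+)$. The following are equivalent.
\begin{enumerate}
\item $L^\infty(\G\wr_*S_N^+)$ is isomorphic to $L(\F_2)$ for some non-trivial $\G$.
\item $L^\infty(H_N^{s+})$ is isomorphic to $L(\F_2)$ for all $2\le s\le\infty$.
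\item $P$ is stably free.
\item $P$ has a trace-preserving embedding into $\FF$, and $P*\FF\simeq P*P*\FF$ over the first copy of $P$.
\end{enumerate}
\end{prp}
\begin{proof}
The first three conditions are equivalent by Theorem \ref{fgf}, and (3) clearly implies (4). Assume (4) and view $P$ as a subalgebra of a copy $\FF_0$ of $\FF$. By (F4),
$$\FF_0*\FF=\FF_0*_P(P*\FF)\simeq\FF_0*_P(P*P*\FF)=\FF_0*P*\FF.$$
This gives (3).
\end{proof}

\subsection{Free Araki--Woods factors}
For a non-trivial countable subgroup $\Sigma\subset\mathbb{R}_+^*$, let $T_\Sigma$ be the almost periodic free Araki--Woods factor whose free quasi-free state has point spectrum $\Sigma$. Shlyakhtenko proved that $T_\Sigma*T_\Sigma\simeq T_\Sigma\simeq T_\Sigma*\FF$ \cite{Shl97}. By a theorem of Hartglass and Nelson \cite{HN21}, if $B$ is a type $I$ factor with a non-tracial state, then $B*\FF\simeq T_\Sigma$, where $\Sigma$ is generated by the ratios of the eigenvalues of the density of the state.

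\begin{prp}\label{araki}
Assume that $L^\infty(\G)\simeq B\,\overline\otimes\,C$ with a product state, where $B$ and $\Sigma$ are as above and $C$ is diffuse and abelian. Then
$$z_cL^\infty(\G\wr_*\HH)\simeq z_cL^\infty(\HH)*T_\Sigma,$$
and this factor is $T_\Sigma$ if $L^\infty(\HH)$ is stably free. In particular, for $0<q<1$ and $N\in\{3,4\}$, the algebra $L^\infty(SU_q(2)\wr_*S_N^+)$ is the free Araki--Woods factor of type $III_{q^2}$.
\end{prp}
\begin{proof}
Fix $m\ge1$ and put $B_m=M_m(B)$. Let $e$ be a rank one projection in its centralizer. By Lemma \ref{attach}(1) we have $M_m(L^\infty(\G))\simeq B_m[e,C]$. By (F3), the projection $e$ is equivalent in the centralizer of $B_m*\FF$ to a projection $f\in\FF$. Hence, by Lemma \ref{attach}(3),
$$B_m[e,C]*\FF\simeq(B_m*\FF)[f,C]=B_m*\FF[f,C].$$
The corner of $\FF[f,C]$ under $f$ is $f\FF f*C\simeq\FF$, and $f$ has central support $1$. So $\FF[f,C]\simeq\FF$ by (F1). We obtain $M_m(L^\infty(\G))*\FF\simeq T_\Sigma$ for every $m$. The first two assertions now follow from the Main Theorem and Lemma \ref{stably}.

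Finally, $L^\infty(SU_q(2))=B(\ell^2(\mathbb N))\,\overline\otimes\,L^\infty(\mathbb T)$, and the Haar state is a product state whose density on the first leg has eigenvalues $(1-q^2)q^{2n}$ \cite{Wor87}.
\end{proof}

\subsection{Rigidity for groups with property (T)}
For amenable $\Gamma$, the $N^2$ middle terms of \eqref{groups} disappear. For groups with property (T), they can be recovered from the factor.

We use two results of Ioana, Peterson and Popa \cite[Theorems 0.1 and 1.1]{IPP08} on a free product $M=M_0*\dots*M_n$ of $II_1$-factors:
\begin{enumerate}
\item[(a)] every irreducible subfactor of $M$ with property (T) is unitarily conjugate to a subfactor of some $M_i$;
\item[(b)] if $u\in M$ is a unitary with $uM_iu^*\subset M_j$, then $i=j$ and $u\in M_i$. In particular each $M_i$ is irreducible in $M$.
\end{enumerate}

\begin{thm}\label{rigid}
Let $\Gamma$ and $\Lambda$ be infinite icc groups with property (T), and let $N,N'\ge3$. Then $L^\infty(H_N^+(\Gamma))\simeq L^\infty(H_{N'}^+(\Lambda))$ if and only if $N=N'$ and $L(\Gamma)\simeq L(\Lambda)$.
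\end{thm}
\begin{proof}
The condition is sufficient by \eqref{groups}. Conversely, identify the two factors. Then \eqref{groups} gives two decompositions
$$B_0*B_1*\dots*B_{N^2}=C_0*C_1*\dots*C_{N'^2}$$
into $II_1$-factors. Here $B_0\simeq L^\infty(S_N^+)*\FF$ and $B_i\simeq M_N(L(\Gamma))$ for $i\ge1$, and similarly for the $C_j$.

The factors $B_0$ and $C_0$ have the Haagerup property, because $L^\infty(S_N^+)$ has it \cite{Bra13} and it is preserved by free products \cite{Boc93}. Hence they contain no $II_1$-factor with property (T), while the $B_i$ and $C_j$ with $i,j\ge1$ have property (T) \cite{CJ85}.

Let $i\ge1$. By (a) there are unitaries $u,u'$ and indices $j,i'\ge1$ such that $uB_iu^*\subset C_j$ and $u'C_ju'^*\subset B_{i'}$. By (b) we have $i'=i$ and $u'u\in B_i$. Both inclusions are therefore equalities. Thus every $B_i$ with $i\ge1$ is conjugate to some $C_j$ with $j\ge1$, and conversely by symmetry. By (b) this correspondence is a bijection, so $N=N'$. Finally $M_N(L(\Gamma))\simeq M_N(L(\Lambda))$, and compressing gives $L(\Gamma)\simeq L(\Lambda)$.
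\end{proof}

\end{document}
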